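\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\bd{\partial}
\newcommand\ep{\epsilon}
\newcommand\Si{\mathbf{\Sigma}}
\newcommand\V{\mathbf{V}}
\newcommand\Rcal{\mathcal{R}}
\newcommand\thens{\stackrel{*}{\Longrightarrow}}
\newcommand\AND{\quad\text{and}\quad}

\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{rmk}[equation]{Remark.}

\begin{document}
\title{Context-free pairs and graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
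\subjclass[2020]{20F10, 68Q45, 05C25}
\keywords{Pair of groups, Schreier graph, context-free language,
context-free graph, cone type}

\begin{abstract}
Let $X$ be a connected, symmetric, deterministic labelled graph with root $o$.
The labels of the closed paths at $o$ form a context-free language if and only
if $X$ has finitely many cone types, and then this language is deterministic.
This is a theorem of Ceccherini-Silberstein and Woess for Schreier graphs,
extended by Rodaro to graphs which are not fully labelled.

We give a short, self-contained proof. A grammar yields one finite family of
languages, and the cone at a vertex $x$ is determined by knowing which members
of the family lead from $x$ back to $x$, and which lead from $x$ closer to the
root.
\end{abstract}

\maketitle
\baselineskip 15pt

\section{Introduction}\label{sec:intro}

Consider a subgroup $K$ of a finitely generated group $G$. A \emph{semigroup
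presentation} of $G$ is a surjective monoid homomorphism $\psi:\Si^*\to G$,
where $\Si^*$ is the monoid of words over a finite, non-empty alphabet $\Si$.
We write $|w|$ for the length of a word $w$, and $\ep$ for the empty word.

\begin{dfn}\label{def:pair}
The pair $(G,K)$ is \emph{context-free} if, for some $\psi$, its \emph{word
problem} $L(G,K,\psi)=\psi^{-1}(K)$ is a context-free language.
\end{dfn}

We use the standard fact \cite{HU} that every context-free language
$L\subset\Si^*$ has a grammar in \emph{Chomsky normal form}. Such a grammar has
a finite set $\V$ of variables, a start symbol $S\in\V$, and rules of the forms
$T\vdash U\hat U$ and $T\vdash a$, with $T,U,\hat U\in\V$ and $a\in\Si$. If
$\ep\in L$, there is also the rule $S\vdash\ep$, and $S$ occurs on no right
hand side. Derivability is denoted by $\thens$. We put
$L_T=\{w\in\Si^*:T\thens w\}$, so that $L=L_S$.

For trivial $K$, the context-free pairs are given by the virtually free groups,
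by the work of {\sc Muller and Schupp}~\cite{MS1} and {\sc Dunwoody}~\cite{Du}.
In \cite{MS2}, Muller and Schupp introduced \emph{context-free graphs}, those
with finitely many types of cones (see \S\ref{sec:graphs}), and related them to
pushdown automata. The main theorem of {\sc Ceccherini-Silberstein and
Woess}~\cite[Theorems 4.2 and 4.7, Corollary 4.10]{CW} connects these graphs
with arbitrary pairs.

\begin{itemize}
\item A connected, symmetric, fully deterministic graph is context-free
precisely when the language of its closed paths at the root is context-free.
That language is then deterministic (Theorems \ref{thm:easy} and
\ref{thm:main} below).
\item Consequently, $(G,K)$ is context-free precisely when its symmetric
Schreier graphs are context-free graphs (Corollary \ref{cor:pairs}).
\end{itemize}

{\sc Rodaro}~\cite{Ro} showed that ``fully deterministic'' can be weakened to
``deterministic''. The theorem is a basic tool in the recent characterization
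of the finitely generated subgroups of Thompson's group $V$ by
{\sc Jaspars}~\cite{Ja} and by {\sc Bodart, D'Angeli, Perego and
Rodaro}~\cite{BDPR}.

The difficulty lies in passing from the language to the graph. In \cite{CW},
derivations are converted into triangulated polygons. These serve to bound the
diameters of the boundaries of the cones, and to attach to each boundary a
finite graph with extra edges coming from the grammar. An isomorphism between
two such finite graphs is then extended to the cones in three steps. The proof
in \cite{Ro} also proceeds by showing that a cone is determined by a finite
decorated subgraph.

Here we prove that implication, in Rodaro's generality, as follows.

\begin{itemize}
\item There is a finite family of languages with this property: if a non-empty
path from $x$ to $y$ stays, between its endpoints, at least as far from the
root as both $x$ and $y$, then its label lies in a member of the family
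\emph{all} of whose words lead from $x$ to $y$ (Lemma \ref{lem:arch}).
\item Recording two bits for each member of the family at a \emph{single}
vertex determines the cone at that vertex (Theorem \ref{thm:main}).
\end{itemize}

No triangulations, bounds on boundaries or auxiliary graphs are needed, and
there is no partial isomorphism to extend.

Several ingredients are borrowed. Replacing a subderivation by a shortest one
is the device of \cite{MS1}. {\sc Diekert and Wei\ss}~\cite[Theorem 5.12]{DW}
apply it directly to derivations, in the case of Cayley graphs. The triples
$(u,T,v)$ that index our family appear in \cite{CW} as the labels of the extra
edges. Lemma \ref{lem:loops} is folklore. The easier implication, included in
\S\ref{sec:pushdown} for completeness, uses the automaton of \cite{MS2} and
\cite{CW}, with cones addressed by composed embeddings as in \cite[\S4]{Ja}.
What is new is the invariant \eqref{eq:type}, and the observation that it
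makes the remaining constructions unnecessary.

\section{Labelled graphs and their cones}\label{sec:graphs}

A \emph{labelled graph} consists of a vertex set $X$ and an edge set
$E\subset X\times\Si\times X$. The \emph{label} of a path is the word read
along it, and $L_{x,y}=L_{x,y}(X)$ is the set of labels of the paths from $x$
to $y$. The empty path at $x$ has label $\ep$.

All our graphs are locally finite, connected and \emph{symmetric}. The last
condition means that $\Si$ carries a fixed-point-free involution
$a\mapsto a^{-1}$, and that $(x,a,y)\in E$ implies $(y,a^{-1},x)\in E$. The
reverse of a path with label $w=a_1\cdots a_n$ then has label
$w^{-1}=a_n^{-1}\cdots a_1^{-1}$. We fix a root $o\in X$, and write $d$ for the
graph metric.

The graph is \emph{deterministic} (resp.\ \emph{fully deterministic}) if for
all $x\in X$ and $a\in\Si$, at most one (resp.\ exactly one) edge with label
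$a$ starts at $x$. In a deterministic graph, a path is determined by its label
$w$ and its initial vertex $x$. If the path exists, its terminal vertex is
denoted $x^w$. By symmetry, a path is also determined by its label and its
terminal vertex. Hence, for $p\in L_{o,x}$, $q\in L_{y,o}$ and every word $w$,
\begin{equation}\label{eq:cancel}
pwq\in L_{o,o}\iff w\in L_{x,y}\,.
\end{equation}
The next fact is well known; compare with \cite[Proposition 1]{Ro}.

\begin{lem}\label{lem:loops}
Let $C$ and $C'$ be connected, symmetric, deterministic graphs, with vertices
$x$ and $x'$ such that $L_{x,x}(C)=L_{x',x'}(C')$. Then $x^w\mapsto(x')^w$ is an
isomorphism of labelled graphs from $C$ onto $C'$.
\end{lem}

\begin{proof}
In $C$, the vertex $x^w$ exists if and only if $ww^{-1}\in L_{x,x}(C)$, and two
such vertices $x^v$, $x^w$ coincide if and only if $vw^{-1}\in L_{x,x}(C)$.
By connectedness, the vertices of $C$ are the $x^w$ and its edges are the
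$(x^w,a,x^{wa})$. The same description applies to $C'$.
\end{proof}

Let $F\subset X$ be finite and non-empty, and let
$B(F,n)=\{x:d(x,F)\le n\}$. For $n\ge1$, a \emph{cone of level} $n$ is a
connected component $C$ of the subgraph induced on $X\setminus B(F,n-1)$. Its
\emph{boundary} $\bd C$ is the set of its vertices that are adjacent to
$X\setminus C$. Equivalently, $\bd C=\{x\in C:d(x,F)=n\}$. An
\emph{isomorphism of cones} is an isomorphism of labelled graphs that maps
boundary onto boundary.

\begin{dfn}\label{def:cf}
We call $X$ \emph{context-free with respect to} $F$ if its cones fall into
finitely many isomorphism classes. For $F=\{o\}$ we say ``with respect to
$o$''.
\end{dfn}

\section{Pushdown automata}\label{sec:pushdown}

A pushdown automaton has finitely many states and a stack over a finite
alphabet. Depending on its state and on the top of the stack (possibly empty),
a move reads one input letter or none, changes the state, and replaces the top
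of the stack by a word. There are finitely many transition rules, and the
automaton is \emph{deterministic} if it never has a choice between two of them.
As in \cite{CW}, a word is accepted if reading it can lead to a final state
with empty stack. We start with an empty stack; a start symbol, if required,
can be erased by one initial move. The accepted languages are exactly the
context-free ones \cite{HU}, and those accepted by deterministic automata are
called \emph{deterministic}.

\begin{thm}\label{thm:easy}
Let $X$ be context-free with respect to some $F$. Then $L_{x,y}$ is
context-free for all $x,y\in X$, and it is deterministic whenever $X$ is.
\end{thm}

\begin{proof}
Replacing $F$ by some $B(F,n)$ creates no new cones, so we may assume that
$x,y\in F$. Regard $C_0=X$ as the cone of level $0$, with $\bd C_0=F$, and let
$C_1,\dots,C_r$ represent the isomorphism classes of the other cones. Each
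vertex now lies on the boundary of exactly one cone.

The \emph{successors} of a cone $C$ are the finitely many components of
$C\setminus\bd C$. They are the cones of the next level inside $C$, and their
boundaries consist of their vertices adjacent to $\bd C$. Thus an isomorphism
of cones restricts to isomorphisms between their successors.

For each $i$ and each successor $D$ of $C_i$, choose $j\ge1$ and an isomorphism
of cones $\theta_t:C_j\to D$, and view $t=(i,D)$ as an arrow from $i$ to $j$.
An \emph{address} is a path $\zeta=t_1\cdots t_n$ of arrows starting at $0$,
where $n\ge0$. If it ends at $i$, we put
$$
\theta_\zeta=\theta_{t_1}\circ\dots\circ\theta_{t_n}:C_i\to X\,.
$$
By induction on $n$, this is an isomorphism onto a cone of level $n$, and each
cone of level $n$ arises from exactly one address. So we may identify the
vertices of $X$ with the pairs $(\zeta,\xi)$, where $\zeta$ ends at $i$ and
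$\xi\in\bd C_i$, via $(\zeta,\xi)\mapsto\theta_\zeta(\xi)$.

An edge of $X$ either lies within the boundary of one cone, or joins the
boundaries of a cone and one of its successors. Hence the edges with label $a$
are
$$
\begin{array}{rcll}
(\zeta,\xi)&\to&(\zeta,\xi')&\quad\text{for } (\xi,a,\xi')\in E\,,\\[2pt]
(\zeta,\xi)&\to&(\zeta t,\eta)&\quad\text{for }
   (\xi,a,\theta_t(\eta))\in E\,,\\[2pt]
(\zeta t,\eta)&\to&(\zeta,\xi)&\quad\text{for } (\theta_t(\eta),a,\xi)\in E\,,
\end{array}
$$
where $\zeta$ ends at $i$, the arrow $t$ goes from $i$ to $j$, and
$\xi,\xi'\in\bd C_i$, $\eta\in\bd C_j$.

The conditions on the right do not involve $\zeta$. So these are the moves, on
input $a$, of a pushdown automaton whose finite set of states is
$\biguplus_i\bd C_i$ and whose stack holds the address. We define no move for
those combinations of state and top of the stack that occur at no vertex.
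With initial state $x\in\bd C_0$ and final state $y\in\bd C_0$, the automaton
accepts $L_{x,y}$. It is deterministic if $X$ is.
\end{proof}

The states in $\bd C_0$ occur only with empty stack, so acceptance by final
state alone gives the same language.

\section{Context-free graphs}\label{sec:main}

In this section $X$ is deterministic, and $\|x\|=d(o,x)$. An \emph{arch} is a
path of length $n\ge1$ whose successive vertices $x_0,\dots,x_n$ satisfy
$$
\|x_i\|\ge\max\{\|x_0\|,\|x_n\|\}\quad\text{for } 0<i<n\,.
$$

\begin{lem}\label{lem:arch}
If $L_{o,o}$ is context-free, then there is a finite family $\Rcal$ of subsets
of $\Si^*$ such that, whenever $w$ labels an arch from a vertex $x$ to a
vertex $y$,
$$
w\in R\subset L_{x,y}\quad\text{for some } R\in\Rcal\,.
$$
\end{lem}

\begin{proof}
Take a grammar for $L_{o,o}$ in Chomsky normal form, and choose $m$ such that
each non-empty $L_T$ contains a word of length at most $m$. Put
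$$
R(u,T,v)=\{s\in\Si^*:usv\in L_T\}\,,
$$
and let $\Rcal$ consist of the sets $R(u,T,v)$ with $T\in\V$ and
$|u|,|v|\le m$.

Let $p$ and $q$ label shortest paths from $o$ to $x$ and from $y$ to $o$. In a
derivation tree of $pwq\in L_{o,o}$, consider the smallest subtree that is
rooted at a variable and contains all letters of the middle factor $w$. If $T$
is that variable, then
$$
p=p'u\,,\quad q=vq'\,,\quad S\thens p'Tq'\AND T\thens uwv\,.
$$
Thus $w\in R(u,T,v)$. Every $s\in R(u,T,v)$ satisfies
$psq=p'(usv)q'\in L_{o,o}$, so that $s\in L_{x,y}$ by \eqref{eq:cancel}. It
remains to show that $|u|,|v|\le m$.

If $|w|=1$, then $u=v=\ep$. Otherwise the subtree begins with a rule
$T\vdash U\hat U$, and by its minimality,
$$
U\thens uw_1\AND\hat U\thens w_2v\,,\quad\text{where } w=w_1w_2
\text{ and } w_1,w_2\ne\ep\,.
$$
Let $z=x^{w_1}$, and choose $r\in L_U$ and $\hat r\in L_{\hat U}$ of length at
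most $m$. The grammar generates both $p'r\,w_2q$ and $pw_1\,\hat rq'$. By
\eqref{eq:cancel}, we get $p'r\in L_{o,z}$ and $\hat rq'\in L_{z,o}$. Since our
path is an arch,
$$
|p'|+|u|=\|x\|\le\|z\|\le|p'|+m\AND
|q'|+|v|=\|y\|\le\|z\|\le|q'|+m\,.
$$
This proves the two bounds.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a connected, symmetric, deterministic graph with root $o$, and
suppose that $L_{o,o}$ is context-free. Then $X$ is context-free with respect
to $o$, and all the languages $L_{x,y}$ are deterministic context-free.
\end{thm}

\begin{proof}
Let $N_x=\bigcup_{\|y\|<\|x\|}L_{x,y}$ be the set of words that lead from $x$
to a vertex nearer to the root. With $\Rcal$ as in Lemma \ref{lem:arch}, define
\begin{equation}\label{eq:type}
\tau(x)=\bigl(\,\{R\in\Rcal:R\subset L_{x,x}\}\,,\;
              \{R\in\Rcal:R\subset N_x\}\,\bigr)\,.
\end{equation}
This function takes finitely many values. So it suffices to show that two cones
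$C$ and $C'$ are isomorphic if $\tau(x)=\tau(x')$ for some $x\in\bd C$ and
$x'\in\bd C'$.

An \emph{exit} from $x$ is a path starting at $x$ whose last vertex, and no
earlier one, lies outside $C$. That last vertex is nearer to $o$ than $x$,
while no vertex of $C$ is. Hence the exits from $x$ are arches, and so are the
non-empty closed paths at $x$ within $C$. Lemma \ref{lem:arch} and the equality
$\tau(x)=\tau(x')$ therefore give the following.
\begin{itemize}
\item[(a)] If $w\in L_{x,x}(C)$, then $w\in L_{x',x'}(X)$.
\item[(b)] If $w$ labels an exit from $x$, then $w\in N_{x'}$.
\end{itemize}
Both statements also hold with $(C,x)$ and $(C',x')$ interchanged.

Let $w\in L_{x,x}(C)$. By (a), it labels a closed path at $x'$. If that path
left $C'$, then a prefix $w_0$ of $w$ would label an exit from $x'$. By (b) we
would have $w_0\in N_x$, although $x^{w_0}\in C$. Thus $w\in L_{x',x'}(C')$.
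Interchanging the cones, we obtain
$$
L_{x,x}(C)=L_{x',x'}(C')\,.
$$
By Lemma \ref{lem:loops}, $\phi(x^w)=(x')^w$, for paths within $C$, defines an
isomorphism of labelled graphs $\phi:C\to C'$.

Finally, if such a path ends at $x^w\in\bd C$, then $wa$ labels an exit from
$x$ for some $a\in\Si$. By (b), $\phi(x^w)$ has the neighbour $(x')^{wa}$
outside $C'$. So $\phi(\bd C)\subset\bd C'$, and likewise
$\phi^{-1}(\bd C')\subset\bd C$. Hence $\phi$ is an isomorphism of cones.

The statement on the $L_{x,y}$ now follows from Theorem \ref{thm:easy}.
\end{proof}

\begin{rmk}\label{rmk:F}
The proof bounds the number of cone types by $4^{|\Rcal|}$, which depends only
on the grammar. It also shows that $X$ is context-free with respect to every
finite, non-empty $F$, and in particular with respect to every other root.
Namely, define arches and $N_x$ by means of $d(\cdot,F)$ instead of
$\|\cdot\|$. These two functions differ by at most $c=\max_{f\in F}\|f\|$. At
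the end of the proof of Lemma \ref{lem:arch} we then have
$\|x\|,\|y\|\le\|z\|+2c$, so it is enough to admit $|u|,|v|\le m+2c$ in the
definition of $\Rcal$. The proof of Theorem \ref{thm:main} applies with $F$ in
the place of the root.
\end{rmk}

We return to pairs of groups. A semigroup presentation $\psi$ is
\emph{symmetric} if $\Si$ has a fixed-point-free involution with
$\psi(a^{-1})=\psi(a)^{-1}$. Every finitely generated group has one. The
\emph{Schreier graph} $X(G,K,\psi)$ has the cosets $Kg$ as vertices, the
triples $(Kg,a,Kg\psi(a))$ as edges, and the root $o=K$. For symmetric $\psi$
it is connected, symmetric and fully deterministic, and
$L_{o,o}=L(G,K,\psi)$.

\begin{cor}\label{cor:pairs}
For a subgroup $K$ of a finitely generated group $G$, the following are
equivalent.
\begin{itemize}
\item[(a)] The pair $(G,K)$ is context-free.
\item[(b)] $X(G,K,\psi)$ is a context-free graph for every symmetric $\psi$.
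\item[(c)] $X(G,K,\psi)$ is a context-free graph for some symmetric $\psi$.
\item[(d)] $L(G,K,\psi)$ is deterministic context-free for every semigroup
presentation $\psi$, symmetric or not.
\end{itemize}
\end{cor}

\begin{proof}
Let $\psi$ and $\psi'$ be semigroup presentations over $\Si$ and $\Si'$. For
each $b\in\Si'$, choose a non-empty word $h(b)\in\Si^*$ with
$\psi(h(b))=\psi'(b)$, and extend $h$ to a homomorphism of free monoids. Then
$$
L(G,K,\psi')=h^{-1}\bigl(L(G,K,\psi)\bigr)\,.
$$
Preimages of context-free languages under such homomorphisms are context-free
\cite[Chapter 6]{HU}. So under (a), all word problems of the pair are
context-free, and Theorem \ref{thm:main} gives (b). The implications from (b)
to (c) and from (d) to (a) are trivial.

Assume that (c) holds for $\psi$, and take the deterministic automaton for
$L(G,K,\psi)$ from the proof of Theorem \ref{thm:easy}. Each of its moves reads
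one letter. On input $b\in\Si'$, let a new automaton perform the moves for
$h(b)$ one after the other, keeping the remaining part of $h(b)$ in its state
and reading no further input meanwhile. With the same initial and final state,
the new automaton is deterministic and accepts $L(G,K,\psi')$. This proves (d).
\end{proof}

\end{document}
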